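\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}

\title{The Sylow $\pi$-theorem with a polynomial error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a set of primes. Wielandt proved in 1954 that a nilpotent $\pi$-Hall subgroup of a finite group contains a conjugate of every $\pi$-subgroup. We remove the assumption that the subgroup is a Hall subgroup. There is an absolute constant $c$ with the following property: if $H$ is any nilpotent subgroup and $K$ is any $\pi$-subgroup of a finite group $G$, then some conjugate of $H$ meets $K$ in a subgroup of index at most $m^c$ in $K$, where $m$ is the $\pi$-part of $|G:H|$. We also obtain a form of the Sylow $\pi$-theorem that holds in every finite group, with an error term depending only on the composition factors.
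\end{abstract}

\section*{Introduction}

Groups are finite unless stated otherwise, and $\pi$ denotes a set of primes. We write $n_\pi$ for the largest divisor of $n$ whose prime factors all lie in $\pi$, and we call $|G:H|_\pi$ the \emph{$\pi$-index} of a subgroup $H$ of $G$.

Sylow's theorem gives information about every subgroup, not only about those of $p$-index $1$. If $H\leq G$ and $K$ is a $p$-subgroup of $G$, then
\begin{equation}\label{syl}
|K:K\cap H^g|\leq |G:H|_p\quad\text{for some } g\in G,
\end{equation}
because $K$ and a Sylow $p$-subgroup of a suitable $H^g$ lie in one Sylow $p$-subgroup of $G$. How much of this remains true for a set of primes?

A $\pi$-subgroup of $\pi$-index $1$ is a \emph{$\pi$-Hall subgroup}. Following P.~Hall \cite{Hall}, we write $G\in\D_\pi$ if $G$ has a $\pi$-Hall subgroup containing a conjugate of each $\pi$-subgroup. In Wielandt's terminology, the \emph{Sylow $\pi$-theorem} then holds for $G$. For such a group, the argument above gives, for all $\pi$-subgroups $H$ and $K$,
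\begin{equation}\label{dpi}
|K:K\cap H^g|\leq |G:H|_\pi\quad\text{for some } g\in G.
\end{equation}
The classical sufficient condition for $\D_\pi$ is the following.

\begin{Theo}\label{W} {\rm (Wielandt \cite{W54})}
A group with a nilpotent $\pi$-Hall subgroup belongs to $\D_\pi$.
\end{Theo}

Hall \cite{Hall} and Wielandt \cite{W59} began a long series of generalizations of this theorem. The one conjectured in \cite{W59} was proved by Guo, Revin and Vdovin.

\begin{Theo}\label{GRV} {\rm \cite{GRV}}
Let $\pi$ be the disjoint union of $\sigma$ and $\tau$, and let some $\pi$-Hall subgroup of $G$ be the direct product of a $\sigma$-group and a $\tau$-group. Then $G\in\D_\pi$ if and only if $G\in\D_\sigma\cap\D_\tau$.
\end{Theo}

The exact theory is now well understood. The property $\D_\pi$ depends only on the composition factors \cite{RV}, the simple $\D_\pi$-groups are known \cite{Rev}, and there are several criteria for the existence of nilpotent Hall subgroups \cite{Mor,BFM,HMM}. However, the conclusions of this theory concern groups that have a $\pi$-Hall subgroup, and that is a strong restriction. For instance, if $\ell\equiv1\pmod{60}$ is a prime and $\pi=\{2,3,5\}$, then $\PSL_2(\ell)$ has a cyclic subgroup of $\pi$-index $2$, and Theorem~\ref{W} draws no conclusion from this.

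Our main result extends Wielandt's theorem to all nilpotent subgroups of all groups.

\begin{Theo}\label{main} {\rm (Main Theorem)}
There is an absolute constant $c$ such that, for every set $\pi$ of primes, every nilpotent subgroup $H$ of a group $G$ and every $\pi$-subgroup $K$ of $G$,
$$|K:K\cap H^g|\leq \bigl(|G:H|_\pi\bigr)^c\quad\text{for some } g\in G.$$
\end{Theo}

Theorem~\ref{W} is the case $|G:H|_\pi=1$. The constant does not depend on $\pi$, and no restriction is placed on the rest of the index $|G:H|$. The polynomial form of the bound is the correct one, since necessarily $c\geq\log_2 12$. Nilpotency cannot be replaced by the hypotheses of Theorem~\ref{GRV}: in that setting there is no bound at all in terms of the $\pi$-index. Both facts are shown at the end of the paper.

The same method applies to arbitrary $\pi$-subgroups $H$. For a simple group $S$, let $\nu_\pi(S)$ be the least $\pi$-index of a nilpotent subgroup of $S$. Put
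$$e_\pi(G)=\prod_S \nu_\pi(S)\,|\Out(S)|_\pi ,$$
where $S$ runs, with multiplicities, over the composition factors of $G$ that do not belong to $\D_\pi$. By Theorem~\ref{W} and \cite{RV}, we have $e_\pi(G)=1$ exactly when $G\in\D_\pi$.

\begin{Theo}\label{err}
There is an absolute constant $c$ such that the following statements hold for every group $G$ and every set $\pi$ of primes.
\begin{itemize}
\item[$(1)$] $G$ has a $\pi$-subgroup of $\pi$-index at most $e_\pi(G)$.
\item[$(2)$] For any $\pi$-subgroups $H$ and $K$ of $G$ there is $g\in G$ with
$$|K:K\cap H^g|\leq |G:H|_\pi\cdot e_\pi(G)^c .$$
\end{itemize}
\end{Theo}

Thus every group has an approximate $\pi$-Hall subgroup, and every $\pi$-subgroup is approximately conjugate into it. The error depends only on the composition factors, and not on how they are assembled. We record two consequences of Theorem~\ref{main}.

\begin{Cor}\label{c1}
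There is an absolute constant $c$ such that, for every $\pi$-subgroup $K$ of a group $G$, the following statements hold.
\begin{itemize}
\item[$(1)$] If $G$ has a nilpotent subgroup of $\pi$-index $m$, then $|K:F(K)|\leq m^c$.
\item[$(2)$] If $H$ is any $\pi$-Hall subgroup of $G$, then $K$ has a subgroup of index at most $|H:F(H)|^c$ that is conjugate to a subgroup of $H$.
\end{itemize}
\end{Cor}

\begin{Cor}\label{c2}
Let $H$ be a closed pronilpotent subgroup of a profinite group $G$, of finite $\pi$-index $m$. Then every closed pro-$\pi$ subgroup of $G$ has an open subgroup of index at most $m^c$ that is conjugate to a subgroup of $H$, where $c$ is the constant of Theorem~{\rm\ref{main}}.
\end{Cor}

The closest earlier quantitative result known to us is a theorem of Vdovin \cite{Vd}, which continues work of Babai, Goodman and Pyber \cite{BGP}. It is the case of Corollary~\ref{c1}(1) in which $K=G$ is a $\pi$-group. Our proofs use that theorem, Theorem~\ref{W} and the classification of finite simple groups. They do not use the description of Hall subgroups of simple groups, except through Lemma~\ref{ext}. We do not compute the constant $c$.

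\section{Notation and preliminary results}

The letters $p,r,s$ denote primes, $v_r(n)$ is the exponent of $r$ in $n$, and $F(X)$ is the Fitting subgroup of $X$. If $X$ is a nilpotent group, then $X_r$ and $X_\rho$ are its Sylow $r$-subgroup and its $\rho$-Hall subgroup. All constants implied by the symbol $O(\cdot)$ are absolute, and logarithms without a base are natural.

We use two standard facts freely. First, a finite $p'$-subgroup of $\GL_n(\overline{\F}_p)$ embeds in $\GL_n(\mathbb C)$, and its Brauer character is an ordinary character. Second, if $X/N$ is nilpotent, then $X=NY$ for a nilpotent subgroup $Y$; indeed, a minimal supplement $Y$ satisfies $Y\cap N\leq\Phi(Y)$.

\begin{Lemma}\label{ext} {\rm \cite[Theorem 7.7]{RV}}
If $N\trianglelefteq G$, then $G\in\D_\pi$ if and only if both $N$ and $G/N$ belong to $\D_\pi$.
\end{Lemma}

\begin{Lemma}\label{vd} {\rm \cite{Vd}}
If $X$ has a nilpotent subgroup of index $n$, then $|X:F(X)|\leq n^{O(1)}$.
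\end{Lemma}

\begin{Lemma}\label{dix} {\rm \cite{Dix}}
Let $X$ be a finite solvable subgroup of $\GL_k(\mathbb C)$ and let $r$ be an odd prime. Then
$$v_r(|X:O_r(X)|)\leq\sum_{i\geq0}\left\lfloor\frac{k}{(r-1)r^i}\right\rfloor\leq\frac{9k}{4r}.$$
\end{Lemma}

The next lemma is a version of Jordan's theorem. Sharper estimates of this kind are due to Robinson \cite{Rob}. We include the usual argument.

\begin{Lemma}\label{jor}
Let $K$ be a finite subgroup of $\GL_n(\mathbb C)$ with $n\geq2$, let $x\geq3$ be a prime not dividing $|K|$, and put $z=\min(x,n)$. Then $K$ has an abelian normal subgroup of index at most $z^{O(n)}$.
\end{Lemma}

\begin{proof}
Write $\mathbb C^n=W_1\oplus\dots\oplus W_b$, where $K$ permutes the summands and the stabilizer of $W_i$ induces on it a primitive irreducible group $X_i$. Let $P\leq\Sym_b$ be the induced permutation group. The elements acting as a scalar on each $W_i$ form an abelian normal subgroup of index at most $|P|\prod|X_i:Z(X_i)|$.

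No $\Alt_j$ with $j\geq x$ is a section of $K$. A subgroup of $\Sym_b$ without alternating composition factors of degree greater than $d\geq4$ has order at most $d^{b-1}$ \cite[Corollary 1.5]{Mar}. Since also $|P|\leq n^n$, we get $|P|\leq z^{2n}$.

It remains to show that $|X:Z(X)|\leq z^{O(w)}$ for $X=X_i$ and $w=\dim W_i$. We use the standard structure of primitive groups (see \cite{Col}). The nontrivial Sylow subgroups of $F(X)/Z(X)$ are elementary abelian, of orders $r^{2j_r}$ say. Let $T_1,\dots,T_l$ be the simple quotients of the components of $X$, and let $w_h$ be the least degree of a nontrivial complex projective representation of $T_h$. Then $\prod r^{j_r}\prod w_h\leq w$ and
$$|X:Z(X)|\leq\prod_r r^{2j_r}|\Sp_{2j_r}(r)|\cdot l!\prod_h|\Aut(T_h)|.$$
Here $r^{2j}|\Sp_{2j}(r)|\leq r^{2j^2+3j}\leq2^{O(r^j)}$, and $l!\leq2^{O(w)}$ because $2^l\leq w$. If $T_h$ is not alternating, then $|\Aut(T_h)|\leq2^{O(w_h)}$ by the bounds of Landazuri and Seitz \cite{LS}. If $T_h\simeq\Alt_j$, then $j<x$ and $j\leq4w_h\leq4n$, so $|\Aut(T_h)|\leq z^{O(w_h)}$. As $\sum r^{j_r}+\sum w_h\leq w$, the lemma follows.
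\end{proof}

\begin{Lemma}\label{cop}
If a solvable $r'$-group $Y$ acts on an $r$-group $Q$, then $|Y:C_Y(Q)|\leq|Q:C_Q(Y)|^3$.
\end{Lemma}

\begin{proof}
Put $W=Q/\Phi(Q)$. The group $Y/C_Y(Q)$ acts faithfully and completely reducibly on $[W,Y]$, and $|[W,Y]|=|W:C_W(Y)|\leq|Q:C_Q(Y)|$. By the theorem of P\'alfy and Wolf \cite{Pal,Wolf}, a solvable group with a faithful completely reducible finite module $M$ has order at most $|M|^{9/4}$.
\end{proof}

The next lemma adapts the centralizer argument of \cite{W54}. It shows that, for Theorem~\ref{main}, it is enough to find a large nilpotent subgroup in $K$.

\begin{Lemma}\label{nil}
If $H$ and $K$ are nilpotent subgroups of $G$, then $|K:K\cap H^g|$ divides $|G:H|$ for some $g\in G$.
\end{Lemma}

\begin{proof}
Let $r_1,\dots,r_l$ be the prime divisors of $|K|$. Suppose that, after conjugating $H$, the index of $B_j=K_{r_j}\cap H$ in $K_{r_j}$ divides $|G:H|$ for all $j<i$. The group $C=C_G(B_1\cdots B_{i-1})$ contains $K_{r_i}$ and $H_{r_i}$. Conjugating $H$ by an element of $C$, we may assume that these two subgroups lie in one $r_i$-subgroup. Then $H$ still contains $B_1,\dots,B_{i-1}$, and $|K_{r_i}:K_{r_i}\cap H|\leq|G:H|_{r_i}$. The lemma follows by induction on $i$.
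\end{proof}

\begin{Lemma}\label{bt}
If $\varphi(d)\geq24$ and $z\geq1$, then the sum of $(\log r)/r$ over the primes $r\leq z$ with $r\equiv1\pmod d$ is at most $\frac12\log z+O(1)$.
\end{Lemma}

\begin{proof}
By the Brun--Titchmarsh inequality \cite{MV}, for $y>d$ there are at most $2y/(\varphi(d)\log(y/d))$ such primes up to $y$. For $y\geq d^2$ this is at most $y/(6\log y)$, so the primes in $(y/2,y]$ contribute at most $1/3$. Taking $y=z,z/2,\dots$ as long as $y\geq d^2$, we get a total of at most $(\log_2z+1)/3$. The primes below $d^2$ contribute at most $\sum_{j<d}2(\log d)/(jd)=O(1)$.
\end{proof}

\section{Simple and almost simple groups}

Fix $d_0$ such that $\varphi(d)\geq24$ for all $d>d_0$, and put $n_0=\max(200,8d_0)$. The main case is that of classical groups of large dimension.

\begin{Lemma}\label{class}
Let $G$ be one of $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$, $\Omega^\varepsilon_n(q)$, where $n\geq n_0$, $q$ is a power of $p$, and $q$ is odd if $G$ is orthogonal of odd dimension. Let $\pi\subseteq\pi(G)\setminus\{p\}$, and let $H$ be a nilpotent $\pi$-subgroup of $\pi$-index $m\geq2$. Then every $\pi$-subgroup $K$ of $G$ has a nilpotent subgroup of index at most $m^{O(1)}$.
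\end{Lemma}

\begin{proof}
Let $V$ be the natural module and $I$ its full isometry group, where $V$ carries the zero form in the linear case. Let $\chi$ be the Brauer character of $\overline V=V\otimes\overline{\F}_p$. Let $\Gamma$ be the group of units modulo $|I|_{p'}$ generated by $q$ in the linear case, by $-q$ in the unitary case, and by $q$ and $-1$ otherwise. This group acts on the characters of each $p'$-subgroup by $\theta^\gamma(x)=\theta(x^\gamma)$, and it fixes the restriction of $\chi$.

For odd $r\in\pi$, let $d_r$ be the order of the image of $\Gamma$ modulo $r$, and put $a_r=v_r(q^{r-1}-1)$. Then $d_r$ divides $r-1$. The image of $\Gamma$ modulo $r^{a_r}$ has exponent dividing $r-1$, so it maps injectively to the units modulo $r$. Hence every $\Gamma$-orbit of nontrivial linear characters of order dividing $r^{a_r}$ has length $d_r$.

We recall the Sylow $r$-subgroups of $I$ (see \cite{Weir}; the description can also be checked from the order formulas). There is a decomposition
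$$V=V_0\perp V_1\perp\dots\perp V_{k_r},\qquad k_r\geq1,\quad \dim V_0\leq d_r,$$
in which $V_1,\dots,V_{k_r}$ are isometric of dimension $d_r$. For $i\geq1$, the space $V_i$ has a cyclic group of isometries $E_i$ of order $r^{a_r}$ acting semiregularly on the nonzero vectors. The group $E_1\wr\Sym_{k_r}$, acting trivially on $V_0$, contains a Sylow $r$-subgroup of $I$. Consequently, for every $r$-subgroup $X$ of $G$,
\begin{equation}\label{weir}
n/2\leq k_rd_r\leq n\leq(k_r+1)d_r,\quad \dim[V,X]\leq k_rd_r,\quad v_r(|G|)\leq\tfrac32a_rk_r.
\end{equation}

Call an odd prime $r\in\pi$ \emph{heavy} if $v_r(m)<a_rk_r/100$, and \emph{light} otherwise. Let $\sigma$ be the set of heavy primes. For light $r$ we have $|G|_r\leq m_r^{150}$. If $\sigma=\varnothing$, then a Sylow $2$-subgroup of $K$ has index at most $m^{150}$. So assume that $\sigma\neq\varnothing$.

\medskip
\emph{Step 1. For $r\in\sigma$, the group $H_r$ has an abelian subgroup $A_r$ of exponent dividing $r^{a_r}$ on which the nontrivial constituents of $\chi$ form $y_r>\frac{49}{50}k_r$ orbits of $\Gamma$.}

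The group $E=E_1\times\dots\times E_{k_r}$ lies in $G$ unless $d_r=1$. In that case $|E:E\cap G|\leq r^{a_r}$ and $k_r\geq100$. By \eqref{syl}, after conjugating the decomposition we may assume that $A_r=E\cap H_r$ has index less than $r^{a_rk_r/50}$ in $E$. Characters in one $\Gamma$-orbit have the same kernel, and $\chi$ is faithful. Hence $A_r$ embeds in a direct product of $y_r$ cyclic groups of order $r^{a_r}$. Comparing orders gives the claim.

\medskip
\emph{Step 2. The number $d_r$ is the same for all $r\in\sigma$.}

Suppose that $r,s\in\sigma$ and $d_r<d_s$. Decompose $\overline V$ into linear characters $(\alpha,\beta)$ of $A_r\times A_s$. Counting with multiplicities, let $u$ be the number of those with $\alpha\neq1$, $\beta=1$, and let $w$ be the number of those with $\alpha\neq1$, $\beta\neq1$. The $\Gamma$-orbit of a character of the second kind has length at least $d_s>d_r$. So its first component $\alpha$ occurs at least twice among these $w$ characters. Therefore
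$$y_rd_r\leq u+w/2,\qquad u+w\leq k_rd_r,\qquad u\leq n-y_sd_s.$$
Since $y_sd_s>d_r$, \eqref{weir} gives $u<k_rd_r$, and so $y_r\leq k_r-1$. Since $y_sd_s>n/4$, we also have $y_rd_r\leq7n/8$, and so $y_r\leq\frac78(k_r+1)$. Thus
$$k_r-y_r\geq\max\bigl(1,(k_r-7)/8\bigr)\geq k_r/15,$$
contrary to Step 1.

Denote the common value by $d$ and put $k=\lfloor n/d\rfloor$. Then $k-1\leq k_r\leq k$ for all $r\in\sigma$.

\medskip
\emph{Step 3. If $2\in\pi$, then $v_2(m)\geq n/10$. If $|\sigma|\geq2$ and $k\geq8$, then $v_r(m)\geq k/(4r)$ for every $r\in\sigma$ with $r<k$.}

Let $r$ be the prime under consideration, choose $s\in\sigma\setminus\{r\}$, and put $D=[H_r,H_r]$. The nontrivial characters of $A_s$ have more than $\frac{49}{50}k_sd$ eigenspaces on $\overline V$, of total dimension at most $k_sd$. So at least $\frac{24}{25}k_sd$ of these eigenspaces are one-dimensional. The group $H_r$ centralizes $A_s$ and therefore preserves each of them. Hence
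\begin{equation}\label{up}
\dim[V,D]\leq n-\tfrac{24}{25}k_sd.
\end{equation}

On the other hand, suppose that $V=U_0\perp U_1\perp\dots\perp U_t$ with $\dim U_i=u$ for $i\geq1$, and that $G$ contains an $r$-group $T=T_1\times\dots\times T_t$ with the following properties: $T_i$ acts trivially on $U_j$ for $j\neq i$, and $[T_i,T_i]$ fixes no nonzero vector of $U_i$. By \eqref{syl}, we may assume that $|T:T\cap H_r|\leq m_r$. Then $T\cap H_r$ projects onto $T_i$ for all but at most $v_r(m)$ indices $i$. Hence
\begin{equation}\label{low}
\dim[V,D]\geq(t-v_r(m))u.
\end{equation}

Let $r=2$, so that $q$ is odd. We can take $u=4$ and $4t\geq n-5$, with $U_i$ of plus type in the orthogonal case. Here $T_i$ is a quaternion subgroup of order $8$ in a subgroup $\SL_2(q)$ whose central involution acts as $-1$ on $U_i$. Now \eqref{weir}--\eqref{low} give $4v_2(m)\geq\frac{12}{25}n-5$, whence $v_2(m)\geq n/10$.

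Let $r\in\sigma$ and $r<k$, so that $r\leq k_r$. Take $t=\lfloor k_r/r\rfloor\geq k_r/(2r)$, and let each $U_i$ be the sum of $r$ of the spaces $V_j$, so that $u=rd$. Choose $x\in E_1$ of order $r$. Let $T_i\leq E_1\wr\Sym_r$ be generated by $(1,x,\dots,x^{r-1})$ and the cyclic shift. Both generators have odd order and determinant $1$, so $T_i\leq G$. The derived subgroup of $T_i$ is generated by $(x,\dots,x)$. Using $n/d\leq k_s+1$, we obtain from \eqref{up} and \eqref{low} that
$$r\,v_r(m)\geq\frac{k_r}2-1-\frac{k_s}{25}\geq\frac{k-1}2-1-\frac k{25}\geq\frac k4.$$

\medskip
\emph{Step 4. The lemma holds if $2\notin\pi$.}

The group $K$ is solvable by the Feit--Thompson theorem. A $\sigma$-Hall subgroup $L$ of $K$ has index at most $m^{150}$. If $|\sigma|=1$, then $L$ is nilpotent. The same is true if $m_\sigma=1$, by Theorem~\ref{W}. So assume that $|\sigma|\geq2$ and $m_\sigma>1$.

We claim that $L$ embeds in $\GL_k(\mathbb C)$. Since $d$ divides $r-1$ for every $r\in\sigma$, it is coprime to $|L|$. Let $\theta$ be a nontrivial irreducible character of $L$, and let $M/\ker\theta$ be a minimal normal subgroup of $L/\ker\theta$. This is an elementary abelian $s$-group for some $s\in\sigma$. A linear constituent $\lambda$ of $\theta|_M$ has order $s$. If $\gamma\in\Gamma$ fixes $\theta$, then $\lambda^\gamma$ is conjugate to $\lambda$ under $L$, so the order of $\gamma$ modulo $s$ divides $|L|$. This order also divides $d$, and hence $\gamma\equiv1\pmod s$. Thus the $\Gamma$-orbit of $\theta$ has length at least $d$. Choose one character from each orbit of nontrivial constituents of $\chi|_L$. Their sum is faithful and has degree at most $n/d$, which proves the claim.

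If $k<8$, we are done by Jordan's theorem, because $m\geq2$. Let $k\geq8$. By Lemma~\ref{dix} and Step~3, we have $|L:O_r(L)|_r\leq m_r^9$ for all $r\in\sigma$ with $r<k$. By Lemma~\ref{dix}, the primes $r\geq k$ together contribute a factor of at most $k+1$. So $|L:F(L)|\leq(k+1)m^9$. Finally, take $r\in\sigma$ with $m_r>1$. If $r\geq k$, then $m\geq k$. If $r<k$, then $m^4\geq r^{k/r}\geq k$ by Step~3. In both cases $|L:F(L)|\leq m^{O(1)}$.

\medskip
\emph{Step 5. The lemma holds if $2\in\pi$.}

Let $x$ be the least prime outside $\pi$ and put $z=\min(x,n)$. By Lemma~\ref{jor}, it suffices to show that $n\log z=O(\log m)$. Step~3 gives $n=O(\log m)$. So it is enough to prove that
\begin{equation}\label{goal}
\log m\geq\eta n\bigl(\log z-O(1)\bigr)
\end{equation}
for an absolute constant $\eta>0$.

All primes less than $z$ lie in $\pi$. A light prime $r\leq n/2$ satisfies $k_r\geq n/r-1\geq n/(2r)$, and so
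$$\log m_r\geq\frac n{200}\cdot\frac{\log r}r.$$
We use Mertens' formula $\sum_{r<y}(\log r)/r=\log y+O(1)$ for $y\geq1$.

Suppose that $d>d_0$. All heavy primes are congruent to $1$ modulo $d$. By Lemma~\ref{bt}, the sum of $(\log r)/r$ over the light primes $r<z/2$ is at least $\frac12\log z-O(1)$. This gives \eqref{goal}.

Suppose that $d\leq d_0$. Then $k\geq8$ and $k\geq n/(2d_0)$. By Step~3, a heavy prime $r<z/(2d_0)$ satisfies
$$\log m_r\geq\frac n{8d_0}\cdot\frac{\log r}r,$$
unless it is the only heavy prime. Summing over the odd primes $r<z/(2d_0)$, with at most one omitted, we again obtain \eqref{goal}.
\end{proof}

\begin{Lemma}\label{simple}
There is an absolute constant $c_1$ with the following property. If a nonabelian simple group $S$ has a nilpotent subgroup $H$ of $\pi$-index $m$, then $|K:F(K)|\leq m^{c_1}$ for every $\pi$-subgroup $K$ of $S$.
\end{Lemma}

\begin{proof}
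We may assume that $\pi\subseteq\pi(S)$ and that $H$ is a $\pi$-group. By Theorem~\ref{W}, we may assume that $m\geq2$. Bounded factors can then be absorbed in a power of $m$. In particular, we may ignore finitely many groups $S$, including the sporadic groups and the Tits group. By Lemma~\ref{vd}, it suffices to find a nilpotent subgroup of index at most $m^{O(1)}$ in $K$. We go through the remaining simple groups.

\smallskip
\emph{Case 1: $S=\Alt_n$.} Put $M=|\Sym_n:H|_\pi\leq2m$. If $(n!)_r\leq M_r^2$ for all $r\in\pi$, then $|K|\leq M^2$. Otherwise, let $s$ be the largest prime in $\pi$ for which this inequality fails. Then $|H_s|^2>(n!)_s$, so $H_s$ moves $u>n/2$ points.

Let $r\in\pi$ with $r<s$, and let $l$ be the number of orbits of $H_s$, including fixed points. Then
$$n-l\geq u(1-1/s)\geq\max(s-1,n/3).$$
An element of $H_r$ that stabilizes an $H_s$-orbit acts semiregularly on it. It therefore acts trivially there, since the length of the orbit is a power of $s$. So $H_r$ permutes the $l$ orbits faithfully, and
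$$v_r(M)\geq v_r((n-l)!)\geq\left\lfloor\frac{n-l}r\right\rfloor\geq\frac n{6r}\geq\frac{v_r(n!)}{12}.$$
Hence a Sylow $s$-subgroup of $K$ has index at most $M^{12}$.

\smallskip
\emph{Case 2: $S$ is of Lie type in characteristic $p\in\pi$.} If $H_p=1$, then $|S|<|S|_p^3\leq m^3$. Otherwise, by the Borel--Tits theorem there is a parabolic subgroup $P$ such that $N_S(H_p)\leq P$ and $H_p\leq U=O_p(P)$; moreover, $C_S(U)\leq U$ (see \cite[\S\S2.6, 3.1]{GLS}). Thus $H_{p'}$ acts faithfully on $U$ and centralizes $H_p$, which has index at most $m$ in $U$. Lemma~\ref{cop} gives $|H_{p'}|\leq m^3$. So $|S|_{\pi\setminus\{p\}}\leq m^4$, and a Sylow $p$-subgroup of $K$ has index at most $m^4$.

\smallskip
\emph{Case 3: $S$ is of Lie type in characteristic $p\notin\pi$, and $S$ is exceptional or is classical of dimension less than $n_0$.} Then $S$ has a faithful representation of bounded degree over $\overline{\F}_p$. So $K$ has a faithful complex representation of bounded degree, and Jordan's theorem applies.

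\smallskip
\emph{Case 4: $S$ is classical of dimension at least $n_0$ in characteristic $p\notin\pi$.} Then $S=G/Z(G)$, where $G$ is as in Lemma~\ref{class}. Apply that lemma to the $\pi$-Hall subgroups of the preimages of $H$ and $K$. The first of them is nilpotent of $\pi$-index $m$ in $G$, and the second maps onto $K$.
\end{proof}

The group $\Out(S)$ can be arbitrarily large compared with $m$, so the passage to almost simple groups needs a separate argument.

\begin{Lemma}\label{almost}
There is an absolute constant $c_2\geq2$ with the following property. Let $S$ be a nonabelian simple group, and let $S\leq G\leq\Aut(S)$. Suppose that $G=HS$, where $H$ is a nilpotent $\pi$-subgroup, and put $m=|G:H|_\pi=|S:H\cap S|_\pi$. Then for every $\pi$-subgroup $K$ of $G$ there is $g\in S$ with $|K:K\cap H^g|\leq m^{c_2}$.
\end{Lemma}

\begin{proof}
For a subgroup $Q$ of $S$, put $G(Q)=SC_G(Q)$. For $r\in\pi$, put $G^r=G(R)$, where $R$ is a Sylow $r$-subgroup of $S$. This group does not depend on the choice of $R$, and it is normal in $G$. We first show that
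\begin{equation}\label{gr}
|G:G^r|_{r'}\leq m_r^3.
\end{equation}

Let $Q_0=H_r\cap S$, and let $Q_{i+1}$ be a Sylow $r$-subgroup of $N_S(Q_i)$. This chain reaches a Sylow $r$-subgroup $R$ of $S$, and $|R:Q_0|=m_r$. Since $H_{r'}\leq G(Q_0)$, we have $|G:G(Q_0)|_{r'}=1$.

Fix $i$ and put $C=C_G(Q_i)$. The group $CQ_{i+1}\cap S$ lies in $N_S(Q_i)$, so $Q_{i+1}$ is a Sylow $r$-subgroup of it. The Frattini argument in $CQ_{i+1}$ gives $G(Q_i)=SN_C(Q_{i+1})$. As $G/S$ is nilpotent, $G(Q_i)=SY$ for a nilpotent subgroup $Y$ of $N_C(Q_{i+1})$. By Lemma~\ref{cop},
$$|G(Q_i):G(Q_{i+1})|_{r'}\leq|Y_{r'}:C_{Y_{r'}}(Q_{i+1})|\leq|Q_{i+1}:Q_i|^3.$$
Multiplying these inequalities, we obtain \eqref{gr}.

Define $G^*$ by
$$G^*/S=\bigcap_{r\in\pi}(G^r/S)\,O_r(G/S).$$
Then $|G:G^*|\leq m^3$ by \eqref{gr}, and every $r'$-element of $G^*$ lies in $G^r$. Each $r$-subgroup $Q$ of $S$ satisfies $G^r\leq SC_G(Q)$. Hence:
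\begin{itemize}
\item[$(*)$] an $r'$-element of $G^*$ that normalizes an $r$-subgroup $Q$ of $S$ acts on it as some element of $N_S(Q)$.
\end{itemize}

At the cost of a factor $m^3$, we may assume that $K\leq G^*$. Put $F=F(K\cap S)$ and write $K=(K\cap S)Y$ with $Y$ nilpotent. Lemma~\ref{simple} gives $|K:FY|\leq|K\cap S:F|\leq m^{c_1}$. Let
$$Z=\prod_{s\in\pi}C_{Y_s}(F_{s'}).$$
Then $Z\trianglelefteq Y$, the group $FZ$ is nilpotent, and $Y\cap F\leq Z$. We now bound $|Y:Z|$.

Choose $y\in Y$ whose image in the nilpotent group $Y/Z$ has order equal to the exponent of $Y/Z$. Let $o_s$ be the $s$-part of this order. It is the order of the automorphism of $F_{s'}$ induced by the $s$-part of $y$. So, if $o_s>1$, this order is attained on $F_r$ for some prime $r=r(s)\neq s$. The sets $\rho(r)=\{s\mid o_s>1,\ r(s)=r\}$ are pairwise disjoint.

By $(*)$, the $\rho(r)$-part of $y$ acts on $F_r$ as some element $u\in N_S(F_r)$, and we may take $u$ to be a $\rho(r)$-element. The index of the Fitting subgroup of $F_r\langle u\rangle$ is at least $\prod_{s\in\rho(r)}o_s$. Apply Lemma~\ref{simple} to the subgroups $H\cap S$ and $F_r\langle u\rangle$ of $S$ and to the set $\rho(r)\cup\{r\}$. This gives
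$$\prod_{s\in\rho(r)}o_s\leq(m_r\,m_{\rho(r)})^{c_1}.$$
Multiplying over all $r$, we see that the exponent of $Y/Z$ is at most $m^{2c_1}$.

The group $\Out(S)$ has a subnormal series with at most five factors, all cyclic (see \cite[Theorem 2.5.12]{GLS} for the groups of Lie type). Its section $Y/Z(Y\cap S)$ therefore has order at most $m^{10c_1}$. Moreover,
$$|Z(Y\cap S):Z|\leq|Y\cap S:Y\cap F|\leq m^{c_1},$$
where $Z(Y\cap S)$ denotes the product of $Z$ and $Y\cap S$. Thus the nilpotent group $FZ$ has index at most $m^{12c_1}$ in $K$. It remains to apply Lemma~\ref{nil} to $H$ and $FZ$. The conjugating element can be taken in $S$, because $G=HS$.
\end{proof}

\section{Proof of the main theorem}

The following lemma passes from one simple factor to a whole chief factor. Its bound does not involve the order of the group that permutes the simple factors.

\begin{Lemma}\label{chief}
Let $N=S_1\times\dots\times S_k$ be a minimal normal subgroup of $G$, where the $S_i$ are nonabelian simple groups, and suppose that $G/N$ is a $\pi$-group. Let $L$ be a nilpotent $\pi$-subgroup of $A=N_G(S_1)/C_G(S_1)$, of $\pi$-index $\mu$. Then $G$ has a $\pi$-subgroup of $\pi$-index at most $\mu^k$. Moreover, for any $\pi$-subgroups $H$ and $K$ of $G$ there is $g\in G$ with
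$$|K:K\cap H^g|\leq|G:H|_\pi\cdot\mu^{2c_2k}.$$
\end{Lemma}

\begin{proof}
Identify $S_1$ with the socle $S$ of $A$. Since $A/S$ is a $\pi$-group, $\mu=\mu_1\mu_2$, where $\mu_1=|A:LS|$ and $\mu_2=|S:L\cap S|_\pi$. Let $\Omega$ be the set of right cosets of $L$ in $A$. The group $S$ has $\mu_1$ orbits on $\Omega$, and the orbit containing $La$ has stabilizer $L^aS$.

Let $X$ be a $\pi$-subgroup of $A$. Then $|X:X\cap L^aS|\leq\mu_1$. By Lemma~\ref{almost} applied to $L^aS$, each $S$-orbit contains a point whose $X$-orbit has length at most $\mu_1\mu_2^{c_2}$. Taking the union of these $X$-orbits, we obtain:
\begin{itemize}
\item[$(**)$] there is an $X$-invariant subset of $\Omega$ of size at most $\mu^{c_2}$ that meets every $S$-orbit.
\end{itemize}

The group $B=N_G(S_1)$ acts on $\Omega$ and has index $k$ in $G$. Let $\widetilde\Omega$ be the set of maps $f\colon G\to\Omega$ such that $f(xb)=f(x)b$ for all $x\in G$ and $b\in B$. The group $G$ acts on $\widetilde\Omega$ by $(fg)(x)=f(gx)$. Evaluation on a left transversal of $B$ identifies $\widetilde\Omega$ with $\Omega^k$, and $N\simeq S^k$ then acts coordinatewise. In particular, the $N$-orbits are the $\mu_1^k$ products of $S$-orbits.

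Fix $f\in\widetilde\Omega$ and let $T$ be its stabilizer in $G$. The group $T\cap N$ is isomorphic to $(L\cap S)^k$. Since $G/N$ is a $\pi$-group, so is $T$. Also
$$|G:T|_\pi=|G:TN|\cdot|N:T\cap N|_\pi\leq\mu_1^k\mu_2^k=\mu^k.$$
This proves the first assertion.

Choose representatives $y$ of the double cosets $KyB$. For each of them, let $\Delta_y\subseteq\Omega$ be a set given by $(**)$ for the image of $y^{-1}Ky\cap B$ in $A$. For $x=\kappa yb$ with $\kappa\in K$ and $b\in B$, put $\Delta(x)=\Delta_yb$. This is well defined, by the invariance of $\Delta_y$. The set
$$\{h\in\widetilde\Omega\mid h(x)\in\Delta(x)\text{ for all }x\in G\}$$
is $K$-invariant, has at most $\mu^{c_2k}$ elements, and meets every $N$-orbit. In particular, it meets the $N$-orbit of $f$. So, after replacing $K$ by a conjugate, we have $|K:K\cap T|\leq\mu^{c_2k}$. In the same way we may assume that $|H:H\cap T|\leq\mu^{c_2k}$. Since $T$ is a $\pi$-group,
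$$|K\cap T:K\cap T\cap H|\leq|T:H\cap T|\leq\frac{|G|_\pi}{|H\cap T|}\leq|G:H|_\pi\cdot\mu^{c_2k}.$$
The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Put $c=2c_2+1$. Replacing $H$ by $H_\pi$, we may assume that $H$ is a $\pi$-group. We use induction on $|G|$. Let $N$ be a minimal normal subgroup of $G$. By induction applied to $G/N$, we may replace $H$ by a conjugate so that
$$|K:K\cap HN|\leq\bigl(|G:HN|_\pi\bigr)^c.$$
If $HN\neq G$, apply induction to the subgroups $H$ and $K\cap HN$ of $HN$. The theorem then follows, since $|G:H|_\pi=|G:HN|_\pi\,|HN:H|_\pi$.

So let $G=HN$. If $N$ is abelian, then $G$ is solvable. Hence $G\in\D_\pi$ and \eqref{dpi} applies. Otherwise, use the notation of Lemma~\ref{chief}, and take for $L$ the image of $N_H(S_1)$ in $A$. Then $A=LS$, so $\mu=|S:L\cap S|_\pi$. The group $L\cap S$ contains the projection of $H\cap N$ to $S_1$. Since $H$ permutes the $S_i$ transitively, we have $|H\cap N|\leq|L\cap S|^k$. Hence
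$$\mu^k\leq|N:H\cap N|_\pi=|G:H|_\pi,$$
and Lemma~\ref{chief} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{err}}]
Put $c=2c_2$ and use induction on $|G|$. Let $N$ be a minimal normal subgroup of $G$. For every $\pi$-subgroup $G_0/N$ of $G/N$ we have $e_\pi(G_0)=e_\pi(N)$, and so $e_\pi(G)=e_\pi(G/N)\,e_\pi(G_0)$. For (1), take $G_0/N$ of $\pi$-index at most $e_\pi(G/N)$. For (2), take $G_0=HN$. If $G_0\neq G$, the assertion follows by induction applied first to $G/N$ and then to $G_0$, as in the previous proof.

So we may assume that $G/N$ is a $\pi$-group. If $N\in\D_\pi$, then $G\in\D_\pi$ by Lemma~\ref{ext}, and both assertions hold by \eqref{dpi}. Otherwise $N\simeq S^k$, where $S$ is a nonabelian simple group and $S\notin\D_\pi$. Let $L$ be a nilpotent $\pi$-subgroup of $S$ of $\pi$-index $\nu_\pi(S)$. In the notation of Lemma~\ref{chief}, we have $\mu\leq\nu_\pi(S)|\Out(S)|_\pi$. Thus $\mu^k\leq e_\pi(G)$, and that lemma gives both assertions.
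\end{proof}

\begin{proof}[Proof of Corollaries~{\rm\ref{c1}} and~{\rm\ref{c2}}]
Corollary~\ref{c1}(1) follows from Theorem~\ref{main} and Lemma~\ref{vd}. For Corollary~\ref{c1}(2), apply Theorem~\ref{main} to $F(H)$, whose $\pi$-index is $|H:F(H)|$.

For Corollary~\ref{c2}, let $K$ be a closed pro-$\pi$ subgroup. For each open normal subgroup $N$ of $G$, the set of $g\in G$ with $|K:K\cap H^gN|\leq m^c$ is closed. It is nonempty by Theorem~\ref{main}, and it decreases as $N$ decreases. By compactness, some $g$ lies in all these sets. Since $K\cap H^g=\bigcap_N(K\cap H^gN)$, we get $|K:K\cap H^g|\leq m^c$.
\end{proof}

We finish with the two examples promised in the Introduction.

\medskip
\noindent\textbf{Example 1.} Let $\ell\equiv1\pmod{60}$ be a prime, $S=\PSL_2(\ell)$ and $\pi=\{2,3,5\}$. A cyclic subgroup $H$ of order $(\ell-1)/2$ has index $\ell(\ell+1)$, and so it has $\pi$-index $2$. The group $S$ contains $K\simeq\Alt_5$, and every cyclic subgroup of $K$ has index at least $12$. In the direct power $S^j$, the subgroup $H^j$ has $\pi$-index $2^j$. Each of its conjugates meets $K^j$ in a subgroup of index at least $12^j$. So the exponent in Theorem~\ref{main} is at least $\log_212$, even if a constant factor is allowed in the bound. We do not know whether this value is optimal.

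\medskip
\noindent\textbf{Example 2.} Let $p>3$ be a prime with $p\equiv3\pmod8$. Put $G=\PSL_2(p^2)$, $K=\PSL_2(p)\leq G$, $\pi=\pi(K)$, $\sigma=\{2\}$ and $\tau=\pi\setminus\{2\}$. A $\tau$-subgroup of $G$ has order coprime to $p^2+1$, and in particular odd order. By Dickson's list of subgroups, it lies in a Borel subgroup. The Borel subgroups are conjugate, solvable and of index $p^2+1$. Hence $G\in\D_\sigma\cap\D_\tau$.

Let $H$ be a $\tau$-Hall subgroup of $G$. It is metabelian, it is the direct product of a trivial $\sigma$-group and a $\tau$-group, and $|G:H|_\pi=|G|_2=8$. But each $K\cap H^g$ has odd order, so it is a proper subgroup of the simple group $K$ and has index at least $p$. Thus Theorem~\ref{GRV}, unlike Theorem~\ref{W}, has no extension to subgroups of bounded $\pi$-index.

\end{document}
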